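\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Difference Cremona transformations and Noether's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A difference Cremona transformation is an invertible rational change of $n$ unknown sequences that involves finitely many of their shifts. In 1950, Ritt asked whether Noether's factorization theorem for plane Cremona transformations has an analogue for transformations involving derivatives. We answer the corresponding question for shifts. We prove that:
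\begin{itemize}
\item with forward shifts only, every transformation in any number of unknowns factors into algebraic steps that change one unknown at a time;
\item for two unknowns, this factorization has a unique reduced form, which detects whether rational steps suffice. In general they do not, even together with all transformations of any given order;
\item with shifts in both directions, factorization into algebraic steps fails for every $n\geqslant2$. The pentagram map is a counterexample.
\end{itemize}
\end{abstract}

\section{Introduction}

By the theorem of Noether and Castelnuovo, every birational transformation of the plane over an algebraically closed field is a composition of projective transformations and the standard quadratic involution \cite[Chapter~8]{AC}. Equivalently, it is a composition of de Jonqui\`eres maps, each of which keeps one coordinate and applies a fractional linear substitution to the other. In the list of problems that closes \cite{Ritt}, Ritt considered birational transformations of two unknown functions in which derivatives may occur, and asked whether they have a similar structure theorem.

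We study this question in difference algebra \cite{RCohn,Levin}, with a shift $\sigma$ in place of the derivation. The transformations are then the invertible changes of unknowns in systems of recurrences. They include the rational changes of flat output of a discrete-time control system and maps on polygons such as the pentagram map \cite{Schwartz}. The question has two versions, depending on whether $\sigma^{-1}$ is allowed.

Several neighboring cases are understood. Linear transformations with constant coefficients factor by the Euclidean algorithm, and in two unknowns the factorization is governed by a tree \cite{Nagao,Serre}. For sequences over a finite alphabet, Boyle, Franks and Kitchens \cite{BFK} decomposed the automorphisms of one-sided shifts using Williams's amalgamation of states \cite{Williams}, and Kari \cite{Kari} decomposed the two-sided ones into block permutations and partial shifts. In control theory, Kolar, Sch\"oberl and Diwold \cite{KSD} showed that a system that is flat with respect to forward shifts decomposes locally into a smaller flat system and a feedback. Their result decomposes the system rather than the passage between two given flat outputs. We know of no earlier factorization theorem for the full groups of rational transformations with $n\geqslant2$.

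Call a step an \emph{exchange} if it replaces one unknown by an algebraic function of that unknown and of shifts of the others. We obtain the following.
\begin{itemize}
\item With forward shifts only, every transformation is a composition of exchanges, for every $n$ (Theorem~\ref{thm:main}).
\item For $n=2$, the exchanges are organized by a tree (Theorem~\ref{thm:tree}). This gives a criterion for being a composition of de Jonqui\`eres maps (Corollary~\ref{cor:tame}). It also shows that de Jonqui\`eres maps and transformations of bounded order never generate the group (Theorem~\ref{thm:wild}).
\item With shifts in both directions and any $n\geqslant2$, the projective dualities of polygons and the pentagram map are not compositions of exchanges. Generation in bounded order fails as well (Theorem~\ref{thm:twosided}).
\end{itemize}
Thus, in Ritt's case of two unknowns, the literal analogue of Noether's theorem is false in both versions. The analogue with algebraic steps is true in all dimensions for forward shifts, and false in all dimensions $n\geqslant2$ for two-sided shifts. We do not treat derivations, nor generation by rational steps for forward shifts when $n\geqslant3$.

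Section~\ref{sec:def} gives the definitions and two families of examples. Section~\ref{sec:fod} develops the main tool, the field of definition of an ideal of relations over the shifted field. Section~\ref{sec:forward} applies it to forward shifts. The induction there follows the amalgamation scheme of \cite{Williams,BFK}, with fields of definition in place of finite sets of states. Section~\ref{sec:two} treats two-sided shifts by means of an invariant built from differential forms.

\section{General definition of difference Cremona transformations}\label{sec:def}

\subsection{Transformations}

Throughout, $n\geqslant1$ is an integer and $K$ is an algebraically closed field of characteristic zero with an automorphism $\sigma$. The main example is $\mathbb C$ with the identity.

\begin{notation}[Difference fields]
Let $y=(y_1,\ldots,y_n)$, and let the symbols $\sigma^jy_i$ be independent variables. Put
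\[
F=K(\sigma^jy\mid j\geqslant0),\qquad F^*=K(\sigma^jy\mid j\in\mathbb Z),
\]
with the evident action of $\sigma$. The letter $U$ stands either for $F$, or for an algebraic extension of $F^*$ with an automorphism extending $\sigma$. The \emph{shifts} of a subset $S\subset U$ are the sets $\sigma^jS$, where $j\geqslant0$ in the first case and $j\in\mathbb Z$ in the second. The field they generate over $K$ is denoted by $K\langle S\rangle$.
\end{notation}

\begin{definition}[Difference Cremona groups]
Let $G_n$ and $G_n^*$ be the groups of $K$-automorphisms of $F$ and $F^*$, respectively, that commute with $\sigma$. A \emph{de Jonqui\`eres map} fixes all unknowns but one, $y_i$, and sends
\[
y_i\longmapsto\frac{\alpha y_i+\beta}{\gamma y_i+\delta},\qquad \alpha,\beta,\gamma,\delta\in K\langle y_l\mid l\ne i\rangle,\quad \alpha\delta\ne\beta\gamma.
\]
An element of $G_n$ is \emph{tame} if it is a product of de Jonqui\`eres maps. In $G_n^*$ we also allow as factors the partial shifts $y_i\mapsto\sigma^{\pm1}y_i$ of a single unknown.

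An element $g\in G_n$ has \emph{order at most $r$} if the entries of $g(y)$ lie in $K(y,\ldots,\sigma^ry)$. An element $g\in G_n^*$ has order at most $r$ if the entries of both $g(y)$ and $g^{-1}(y)$ lie in $K(\sigma^{-r}y,\ldots,\sigma^ry)$.
\end{definition}

\subsection{Bases and exchanges}

\begin{definition}[Basis, exchange]
A tuple $u\in U^n$ is a \emph{basis} of $U$ if its shifts form a transcendence basis of $U$ over $K$. It is \emph{birational} if, in addition, $K\langle u\rangle=U$. Two bases differ by an \emph{exchange} if they have at least $n-1$ entries in common. They are \emph{connected} if a finite sequence of exchanges leads from one to the other.
\end{definition}

The map $g\mapsto g(y)$ identifies $G_n$ with the set of birational bases of $F$, and likewise for $G_n^*$ and $F^*$. If $g=g_1\cdots g_s$ is a product of de Jonqui\`eres maps and partial shifts, then the bases $g_1\cdots g_t(y)$ connect $y$ to $g(y)$.

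We require $U$ to be algebraic over $K\langle u\rangle$, and not only transformally algebraic. The exchange property of difference transcendence bases therefore does not apply to our bases.

\begin{lemma}\label{lem:generate}
If $u\in U^n$ and $U$ is algebraic over $K\langle u\rangle$, then $u$ is a basis.
\end{lemma}

\begin{proof}
Suppose that the shifts of $u$ satisfy a nontrivial algebraic relation. Shifting this relation shows that $K(u,\ldots,\sigma^Nu)$ has transcendence degree at most $(n-1)N+O(1)$. However, for some constant $c$, all $\sigma^jy$ with $c\leqslant j\leqslant N-c$ are algebraic over this field. This is impossible for large $N$.
\end{proof}

For a basis $u$ and $x\in U$, the \emph{support} of $x$ is the smallest set of elements $\sigma^ju_i$ over which, together with $K$, the element $x$ is algebraic. Each member of the support is algebraic over the field generated by $x$ and the other members. Hence the support of $\sigma x$ is the shift of the support of $x$. The next lemma shows that exchanges have the form described in the introduction.

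\begin{lemma}\label{lem:exchange}
Let $(v,a)$ and $(v,b)$ be bases of $U$, where $v\in U^{n-1}$. Then $b$ is algebraic over $K\langle v\rangle(\sigma^ja)$ for some $j$. If $U=F$, then $j=0$.
\end{lemma}

\begin{proof}
For $x$ transcendental over $K\langle v\rangle$, let $p(x)$ and $q(x)$ be the largest and smallest $j$ such that $\sigma^ja$ lies in the support of $x$ with respect to $(v,a)$. Define $p'$ and $q'$ in the same way for $(v,b)$.

The element $x$ is algebraic over $K\langle v\rangle(\sigma^jb\mid j\leqslant p'(x))$, and $\sigma^{p'(x)}b$ is algebraic over $K\langle v\rangle(x,\sigma^jb\mid j<p'(x))$. Therefore $p(x)=p'(x)+p(b)$. Similarly, $q(x)=q'(x)+q(b)$. Taking $x=a$ gives
\[
p'(a)+p(b)=0=q'(a)+q(b).
\]
Since $p\geqslant q$ and $p'\geqslant q'$, we get $p(b)=q(b)$. In $F$, all four numbers are nonnegative, so they vanish.
\end{proof}

\begin{example}[Monomial maps]\label{ex:cohn}
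Let $n=2$, $m\geqslant1$ and $w=y_2^2\,\sigma^my_1$. Define
\[
g_m(y_1)=y_1w^2,\qquad g_m(y_2)=y_2/\sigma^mw.
\]
Then $g_m(w)=w$, so $g_m\in G_2$, with inverse $(y_1,y_2)\mapsto(y_1w^{-2},\,y_2\sigma^mw)$. The matrix of exponents is P.~M.~Cohn's matrix \cite{PCohn}
\[
\begin{pmatrix}1+2t&4\\-t^2&1-2t\end{pmatrix},\qquad t=\sigma^m.
\]
A factorization into exchanges is
\[
(y_1,y_2),\quad(y_1,w),\quad(y_1w^2,w),\quad(y_1w^2,\,y_2/\sigma^mw).
\]
The two middle bases are not birational, because they are fixed by the automorphism $y_2\mapsto-y_2$. We will see that this loss of birationality cannot be avoided.
\end{example}

\begin{example}[Polygons]\label{ex:polygon}
Let $n\geqslant2$ and $k\geqslant1$. Write $(x,z)=(y_1,y_2)$, and regard the points $\sigma^j(x,z)$ as the vertices of a polygon. The line through the vertices with numbers $0$ and $k$ has slope and intercept
\begin{equation}\label{eq:line}
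s=\frac{\sigma^kz-z}{\sigma^kx-x},\qquad t=z-sx.
\end{equation}
Conversely, $x=-(t-\sigma^{-k}t)/(s-\sigma^{-k}s)$ and $z=t+sx$. By Lemma~\ref{lem:generate}, the formula
\[
\Delta_k(y)=(s,t,y_3,\ldots,y_n)
\]
defines an element of $G_n^*$. These are the projective dualities of polygons, see \cite{Schwartz,KS}.

For $k=2$, two consecutive lines meet at the point with coordinates $X=-(\sigma t-t)/(\sigma s-s)$ and $Z=t+sX$. The \emph{pentagram map} $\Pi\in G_n^*$ is given by $\Pi(y)=(X,Z,y_3,\ldots,y_n)$. It is invertible because
\begin{equation}\label{eq:pent}
s=\frac{Z-\sigma^{-1}Z}{X-\sigma^{-1}X},\qquad t=Z-sX.
\end{equation}
\end{example}

\section{Technical result: fields of definition and the shift}\label{sec:fod}

In this section and the next, $U=F$.

\begin{notation}[Closed subfields]
\begin{enumerate}[(a)]
\item[]
\item For $S\subset F$, let $\cl(S)$ be the algebraic closure of $K(S)$ inside $F$. A subfield $V$ is \emph{closed} if $\cl(V)=V$. Put $\dim V=\trdeg(V/K)$.
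\item For subfields $V$ and $D$, we write $\trdeg(V/D)$ for the transcendence degree of the compositum $VD$ over $D$.
\item Put $L=\sigma F=K(\sigma^jy\mid j\geqslant1)$.
\item For a basis $u$, put $F_r^u=\cl(u,\ldots,\sigma^ru)$ and $F_{-1}^u=K$.
\end{enumerate}
\end{notation}

The field $L$ is closed, so $\sigma$ is a bijection from the closed subfields of $F$ to the closed subfields contained in $L$. Every basis of $F$ is a transcendence basis of $F$ over $L$.

\begin{proposition}\label{prop:flat}
For every closed subfield $V$ of finite dimension, there is a closed subfield $V^\flat$ of finite dimension such that, for all closed subfields $W$,
\[
V^\flat\subseteq W\iff\trdeg(V/\sigma W)=\trdeg(V/L).
\]
\end{proposition}

\begin{proof}
Let $a$ be a transcendence basis of $V$ over $K$, and let $I\subset L[T]$ be the ideal of polynomial relations of $a$ over $L$. There is a smallest subfield $D_0\subseteq L$ such that $I$ is generated by $I\cap D_0[T]$, the field of definition of $I$ \cite[Chapter~III, \S2]{LangAG}. It is finitely generated because $I$ is. Define $V^\flat$ by $\sigma V^\flat=\cl(D_0)$.

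Let $W$ be closed and put $D=\sigma W$. If $V^\flat\subseteq W$, then $I$ is generated over $D$. Hence $L[a]\cong L\otimes_DD[a]$, and the two transcendence degrees agree.

Conversely, if they agree, then $D(a)$ and $L$ are free over $D$. The extension $L/D$ is regular, since $D$ is closed and the characteristic is zero. A regular extension is linearly disjoint from every extension from which it is free \cite[Chapter~VIII, \S4]{Lang}. Therefore $I$ is generated over $D$, which gives $D_0\subseteq D$ and $V^\flat\subseteq W$.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $u$ be a basis, and let $V$, $V'$ and $W$ be closed subfields of finite dimension.
\begin{enumerate}[(a)]
\item If $V'\subseteq V$, then $(V')^\flat\subseteq V^\flat$.
\item We have $\cl(V,u)^\flat\subseteq W$ if and only if $V\subseteq\cl(u,\sigma W)$. In that case, $V^\flat\subseteq W$.
\item If $V\ne K$, then $V$ is contained in neither $\cl(V,u)^\flat$ nor $V^\flat$.
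\end{enumerate}
\end{lemma}

\begin{proof}
(a) The field $V$ is free from $L$ over $\sigma V^\flat$, and hence so is its subfield $V'$.

(b) We have $\trdeg(\cl(V,u)/L)=n$, and $u$ is algebraically independent over $\sigma W$. Thus $\trdeg(\cl(V,u)/\sigma W)=n$ exactly when $V\subseteq\cl(u,\sigma W)$. Now apply Proposition~\ref{prop:flat}, and then (a).

(c) Let $r\geqslant0$ be minimal with $V\subseteq F_r^u$. Since $F_r^u=\cl(u,\sigma F_{r-1}^u)$, part (b) shows that both fields in question lie in $F_{r-1}^u$.
\end{proof}

\begin{lemma}\label{lem:core}
Let $V$ be a closed subfield of finite dimension with $V^\flat\subseteq V$. Then $V$ contains a transcendence basis $c$ of $VL$ over $L$ such that $V\subseteq\cl(K\langle c\rangle)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. For $V=K$, take the empty tuple. Otherwise, put $W=V^\flat$. Lemma~\ref{lem:rules}(c) gives $W\ne V$, so $\dim W<\dim V$. Lemma~\ref{lem:rules}(a) gives $W^\flat\subseteq V^\flat=W$.

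Take the tuple provided by the induction hypothesis for $W$, and extend it by elements of $V$ to a transcendence basis $c$ of $VL$ over $L$. Then $\cl(K\langle c\rangle)$ contains $W$, and therefore $\sigma W$. Since $\trdeg(V/\sigma W)=\trdeg(V/L)$, we obtain
\[
V\subseteq\cl(c,\sigma W)\subseteq\cl(K\langle c\rangle).\qedhere
\]
\end{proof}

\section{Forward shifts}\label{sec:forward}

\subsection{Every transformation is a composition of exchanges}

\begin{theorem}\label{thm:main}
For every $n$, any two bases of $F$ are connected. In particular, $y$ is connected to $g(y)$ for every $g\in G_n$.
\end{theorem}

\begin{proof}
Say that a closed subfield $V$ of finite dimension \emph{links} the bases $u$ and $v$ if
\[
V\subseteq\cl(u,\sigma V)=\cl(v,\sigma V).
\]
We first find a link, and then argue by induction on its dimension.

\medskip\noindent\textbf{Step 1.} \emph{Any two bases $u$ and $v$ are linked.}
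Choose $r$ so large that $P=F_r^u\cap F_r^v$ contains the entries of $u$ and $v$, and put $V=P^\flat$. Applying Lemma~\ref{lem:rules}(b) to each of the two bases gives
\[
V\subseteq F_{r-1}^u\cap F_{r-1}^v\subseteq P.
\]
Since $\cl(P,u)=P=\cl(P,v)$, the same lemma gives $P\subseteq\cl(u,\sigma V)$ and $P\subseteq\cl(v,\sigma V)$. Both fields on the right therefore equal $\cl(P,\sigma V)$, which contains $V$.

\medskip\noindent\textbf{Step 2.} \emph{A link determines a family of mutually connected bases.}
Let $V$ link $u$ and $v$, and put
\[
E=\cl(u,\sigma V)=\cl(v,\sigma V),\qquad H=\cl(V,\sigma V)\subseteq E.
\]
By Lemma~\ref{lem:rules}(b), we have $V^\flat\subseteq V$. Fix a tuple $c$ as in Lemma~\ref{lem:core}. Its length is $|c|=\trdeg(V/L)=\trdeg(V/\sigma V)$, so $\trdeg(E/H)=n-|c|$.

Let $e$ be any transcendence basis of $E$ over $H$. The field $\cl(K\langle c,e\rangle)$ is stable under $\sigma$ and contains $V$ and $e$. Hence it contains $E$, then all shifts of $u$, and so it equals $F$. By Lemma~\ref{lem:generate}, $(c,e)$ is a basis. By the Steinitz exchange lemma, any two transcendence bases of $E/H$ are joined by replacing one element at a time. Thus all bases of the form $(c,e)$ are connected to one another.

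\medskip\noindent\textbf{Step 3.} \emph{Linked bases are connected.}
We use induction on $\dim V$. If $V=K$, then $c$ is empty, and $u$ and $v$ both belong to the family from Step~2.

Let $V\ne K$, and put $V_u=\cl(V,u)^\flat$. Lemma~\ref{lem:rules}(b) and~(c) give
\[
V_u\subsetneq V\subseteq\cl(u,\sigma V_u).
\]
Since $E$ is algebraic over $H(u)$, we can choose a transcendence basis $e$ of $E/H$ among the entries of $u$. The $n$ entries of the basis $(c,e)$ lie in $\cl(u,\sigma V_u)$. They are algebraically independent over $L$, and hence over $\sigma V_u$. Therefore
\[
V_u\subseteq\cl(u,\sigma V_u)=\cl(c,e,\sigma V_u).
\]
So $V_u$ links $u$ and $(c,e)$, and $\dim V_u<\dim V$. By induction, $u$ is connected to $(c,e)$. In the same way, $v$ is connected to a basis $(c,e')$ with the same $c$. Step~2 connects $(c,e)$ to $(c,e')$.
\end{proof}

\subsection{Uniqueness for two unknowns}

For the rest of this section, $n=2$.

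\begin{definition}[Frames and pencils]
A \emph{frame} is a field $A=\cl(u)$, where $u$ is a basis. It is \emph{birational} if $K\langle A\rangle=F$. A \emph{pencil} is a closed subfield of dimension one that lies in a frame. Let $\mathcal T$ be the bipartite graph whose vertices are the frames and the pencils, and whose edges are the inclusions. For frames $A$ and $B$, put
\[
d(A,B)=\min\{r\geqslant0\mid B\subseteq\cl(A,\sigma A,\ldots,\sigma^rA)\}.
\]
\end{definition}

Every transcendence basis of a frame is a basis of $F$, by Lemma~\ref{lem:generate}. The group $G_2$ acts on $\mathcal T$, and it preserves $d$ and the set of birational frames. The next theorem is a nonlinear counterpart of Nagao's theorem \cite{Nagao,Serre}.

\begin{theorem}\label{thm:tree}
The graph $\mathcal T$ is a tree. For every path $A_0,C_1,A_1,\ldots,C_s,A_s$ without backtracking, in which the $A_i$ are frames, we have
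\begin{equation}\label{eq:add}
d(A_0,A_s)=\sum_{i=1}^sd(A_{i-1},A_i).
\end{equation}
\end{theorem}

\begin{proof}
The graph is connected by Theorem~\ref{thm:main}. Since $d(A,B)\geqslant1$ for $A\ne B$, formula~\eqref{eq:add} excludes cycles. It remains to prove this formula.

Choose a basis $u$ with $\cl(u)=A_0$, and let $\ord x$ be the least $r\geqslant0$ with $x\in F_r^u$. By the description of supports, $\ord\sigma x=\ord x+1$ for $x\notin K$. Put $C_0=K$, and let $R_i$ be the sum of the first $i$ terms in~\eqref{eq:add}. We prove by induction on $i$ that $\ord x\leqslant R_i$ for all $x\in A_i$, with equality if $x\notin C_i$. This is clear for $i=0$.

Let $i\geqslant1$, and choose $c\in C_i\setminus K$, $a\in A_{i-1}\setminus C_i$ and $b\in A_i\setminus C_i$. Since $C_i\cap C_{i-1}=K$, the induction hypothesis gives $\ord c=R_{i-1}$ and $\ord a\leqslant R_{i-1}$. By Lemma~\ref{lem:exchange}, there is a least $m\geqslant0$ such that
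\[
b\in\cl(a,c,\sigma c,\ldots,\sigma^mc).
\]
As $A_{i-1}=\cl(c,a)$ and $A_i=\cl(c,b)$, we have $m=d(A_{i-1},A_i)\geqslant1$. The displayed inclusion gives $\ord b\leqslant R_i$. By minimality of $m$, we also have $\sigma^mc\in\cl(b,a,c,\ldots,\sigma^{m-1}c)$. Since $\ord\sigma^mc=R_i$, this forces $\ord b=R_i$, which completes the induction.
\end{proof}

Put $A_*=K(y_1,y_2)$. The path from $A_*$ to $gA_*$ is the reduced form of a factorization of $g$ into exchanges. Every other factorization must visit all the frames on this path.

\begin{corollary}\label{cor:tame}
An element $g\in G_2$ is tame if and only if all frames on the path from $A_*$ to $gA_*$ are birational.
\end{corollary}

\begin{proof}
A factorization into de Jonqui\`eres maps gives a walk from $A_*$ to $gA_*$ whose frames are birational. In a tree, this walk contains the path.

We prove the converse by induction on the length of the path. If $gA_*=A_*$, then $g$ comes from an ordinary plane Cremona transformation, so it is tame by the Noether--Castelnuovo theorem.

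Otherwise, let the path begin with $A_*,C,B$. By L\"uroth's theorem, $C=K(h)$. Put $N=K\langle h\rangle$, and let $A$ be either $A_*$ or $B$. The field $F$ is obtained from $AN$ by taking successive free composita with the regular extensions $\sigma^jA/\sigma^jC$ for $j\geqslant1$. Hence $AN$ is closed. Lemma~\ref{lem:exchange} now gives $A_*N=BN$.

The fields $A_*$ and $B$ are function fields of smooth projective geometrically irreducible curves over $C$. We have obtained an isomorphism between these curves over the purely transcendental extension $N$ of $C$. It is not defined over $C$, because $A_*\ne B$. For curves of positive genus, the scheme of isomorphisms is geometrically a finite disjoint union of points or curves of genus one. Every rational map from an affine space to such a scheme is constant, so all its $N$-points are $C$-points. Thus our curves have genus zero.

By Tsen's theorem, $A_*=K(h,a)$ and $B=K(h,b)$ for some $a$ and $b$. Since $N(a)=N(b)$, the element $b$ is a fractional linear function of $a$ over $N$. Let $p$ be the ordinary Cremona transformation with $p(y)=(h,a)$. Then there is a de Jonqui\`eres map $q$ with $pq(y)=(h,b)$. The element $pq$ is tame, and the induction hypothesis applies to $(pq)^{-1}g$.
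\end{proof}

\subsection{Rational steps do not suffice}

\begin{theorem}\label{thm:wild}
Let $0\leqslant r<m$. The transformation $g_m$ from Example~\ref{ex:cohn} does not belong to the subgroup of $G_2$ generated by the de Jonqui\`eres maps and all elements of order at most $r$.
\end{theorem}

\begin{proof}
For $0\leqslant l<m$, put $Q_l=K(\sigma^jy_1,\sigma^jw\mid 0\leqslant j\leqslant l)$. In the list of variables generating $F$, we may replace $\sigma^{m+j}y_1$ by $\sigma^jw$ for $0\leqslant j\leqslant l$. Since $l<m$, the new list contains all the stated generators of $Q_l$. Thus $F/Q_l$ is purely transcendental, and $Q_l$ is closed.

In particular, $A=K(y_1,w)$ is a frame, and $\cl(A,\ldots,\sigma^rA)=Q_r$. The frame $A$ is not birational, as it is fixed pointwise by $y_2\mapsto-y_2$. The path from $A_*$ to $g_mA_*$ is
\[
A_*,\quad K(y_1),\quad A,\quad K(y_1w^2),\quad g_mA_*.
\]

Suppose that $g_m$ belongs to the subgroup in question. Then there is a sequence of birational frames from $A_*$ to $g_mA_*$ in which any two consecutive members either share a pencil, or can be labeled $B,B'$ so that $d(B,B')\leqslant r$. The paths between consecutive members cover the displayed path. Since $A$ is not birational, it lies on a path between frames $B$ and $B'$ of the second kind.

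By~\eqref{eq:add}, $d(A,B')\leqslant r$. Hence $B'\subseteq Q_r\subseteq K\langle A\rangle$. This gives $F=K\langle B'\rangle\subseteq K\langle A\rangle$, a contradiction.
\end{proof}

\section{Two-sided shifts via differential forms}\label{sec:two}

In this section, $n\geqslant2$, and $U$ is any algebraic extension of $F^*$ with an automorphism extending $\sigma$.

\subsection{Preliminaries on differential forms}

\begin{notation}[Weighted orders]
Let $\Omega=\Omega_{U/K}$, with $\sigma(f\,dh)=\sigma f\,d\sigma h$. For every basis $u$, the forms $d\sigma^ju_i$ are a basis of the vector space $\Omega$ over $U$. For $0\ne\omega\in\Omega$, let $S_u(\omega)$ be the finite set of pairs $(i,j)$ such that $d\sigma^ju_i$ occurs in $\omega$. For $\lambda\in\mathbb R^n$, put
\[
\ord_{u,\lambda}\omega=\max\{j+\lambda_i\mid(i,j)\in S_u(\omega)\}.
\]
\end{notation}

Fix $k\geqslant1$, and let $x,z,s,t$ be as in~\eqref{eq:line}. Write $x_j,z_j,s_j,t_j$ for their images under $\sigma^{jk}$. Each incidence between a vertex and a line gives a form:
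\begin{equation}\label{eq:eta}
\begin{aligned}
\eta_{2j}&=dz_j-s_j\,dx_j=dt_j+x_j\,ds_j,\\
\eta_{2j+1}&=dz_{j+1}-s_j\,dx_{j+1}=dt_j+x_{j+1}\,ds_j.
\end{aligned}
\end{equation}
These forms are nonzero, and they satisfy
\begin{align*}
\eta_{2j+1}-\eta_{2j}&=(x_{j+1}-x_j)\,ds_j,& d\eta_{2j}&=dx_j\wedge ds_j,\\
\eta_{2j}-\eta_{2j-1}&=(s_{j-1}-s_j)\,dx_j,& d\eta_{2j+1}&=dx_{j+1}\wedge ds_j.
\end{align*}
Consequently, for every $l\in\mathbb Z$, there is a nonzero $f_l\in U$ such that
\begin{equation}\label{eq:chain}
d\eta_l=f_l\,(\eta_{l+1}-\eta_l)\wedge(\eta_l-\eta_{l-1}).
\end{equation}
We also have $\sigma^k\eta_l=\eta_{l+2}$.

\subsection{An invariant of exchanges}

\begin{proposition}\label{prop:tau}
For every basis $u$ of $U$, the number
\[
\tau_k(u)=\ord_{u,\lambda}\eta_1-\ord_{u,\lambda}\eta_0
\]
does not depend on $\lambda$, and it equals either $0$ or $k$. Connected bases have the same value of $\tau_k$.
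\end{proposition}

\begin{proof}
Fix $\lambda$, and put $o_l=\ord_{u,\lambda}\eta_l$, so that $o_{l+2}=o_l+k$. Let $W_l$ be the span of the forms $d\sigma^ju_i$ with $(i,j)\in S_u(\eta_l)$. These forms are closed, so $\eta_l\in W_l$ implies $d\eta_l\in W_l\wedge\Omega$. By~\eqref{eq:chain}, the image of $\eta_{l+1}\wedge\eta_{l-1}$ in $\bigwedge^2(\Omega/W_l)$ vanishes. Thus
\[
\alpha\eta_{l+1}+\beta\eta_{l-1}\in W_l
\]
for some $\alpha,\beta\in U$, not both zero. If $\alpha\ne0$, this combination has order $o_{l+1}$, because $o_{l+1}>o_{l-1}$. If $\alpha=0$, then $\eta_{l-1}\in W_l$. Hence, for every $l$,
\begin{equation}\label{eq:alt}
o_{l+1}\leqslant o_l\qquad\text{or}\qquad S_u(\eta_{l-1})\subseteq S_u(\eta_l).
\end{equation}
Each alternative implies $o_{l-1}\leqslant o_l$. So the sequence $(o_l)$ is nondecreasing, and $0\leqslant o_1-o_0\leqslant k$.

If both inequalities were strict, the sequence would be strictly increasing. The second alternative in~\eqref{eq:alt} would then hold for all $l$, giving $S_u(\eta_0)\subseteq S_u(\eta_2)$. But a finite nonempty set is not contained in its translate by $k$. Therefore $o_1-o_0\in\{0,k\}$. This difference is a continuous function of $\lambda\in\mathbb R^n$, so it is constant.

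In particular, $\tau_k$ does not change when the entries of a basis are permuted, or when one entry is replaced by a shift of itself. Now let $u=(v,a)$ and $u'=(v,b)$ be bases. By Lemma~\ref{lem:exchange}, after shifting $b$ we may assume that it is algebraic over $K\langle v\rangle(a)$. Let $\Omega_v$ be the span of all $d\sigma^jv_i$. Modulo $\Omega_v$, each $d\sigma^jb$ is a nonzero multiple of $d\sigma^ja$.

Take $\lambda=(0,\ldots,0,M)$ and $\omega\in\{\eta_0,\eta_1\}$. If $\omega\in\Omega_v$, then it has the same expansion for $u$ and for $u'$. Otherwise, for large $M$, both $\ord_{u,\lambda}\omega$ and $\ord_{u',\lambda}\omega$ equal $M$ plus the largest $j$ such that $d\sigma^ja$ occurs in $\omega$. Hence $\tau_k(u)=\tau_k(u')$.
\end{proof}

\begin{theorem}\label{thm:twosided}
Let $n\geqslant2$ and $k\geqslant1$.
\begin{enumerate}[(a)]
\item Neither $\Delta_k(y)$ nor $\Pi(y)$ is connected to $y$ in $U$.
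\item If $2r<k$, then $\Delta_k$ does not belong to the subgroup of $G_n^*$ generated by the tame elements and all elements of order at most $r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\lambda=0$. The two expressions for each of $\eta_0$ and $\eta_1$ in~\eqref{eq:eta} give
\[
\tau_k(y)=k,\qquad\tau_k(\Delta_k(y))=0.
\]
By Proposition~\ref{prop:tau}, this proves (a) for $\Delta_k$.

If the entries of a basis $u'$ are algebraic over $K(\sigma^ju\mid j\leqslant c)$, then
\begin{equation}\label{eq:compare}
\ord_{u,0}\omega\leqslant\ord_{u',0}\omega+c\qquad\text{for all }\omega\ne0.
\end{equation}
Let $u=\Delta_2(y)$ and $u'=\Pi(y)$. The entries of $u'$ lie in $K(u,\sigma u)$. By~\eqref{eq:pent}, the entries of $u$ lie in $K(\sigma^{-1}u',u')$. Applying~\eqref{eq:compare} in both directions gives
\[
0\leqslant\ord_{u,0}\omega-\ord_{u',0}\omega\leqslant1.
\]
Hence $|\tau_2(u)-\tau_2(u')|\leqslant1$. Both values lie in $\{0,2\}$, so $\tau_2(\Pi(y))=0\ne\tau_2(y)$. This completes (a).

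For (b), let $g,h\in G_n^*$. If $g$ is tame, then $h(y)$ and $hg(y)$ are connected, so they have the same value of $\tau_k$. If $g$ has order at most $r$, then~\eqref{eq:compare} gives
\[
|\tau_k(hg(y))-\tau_k(h(y))|\leqslant2r<k,
\]
so the two values again agree. Both classes of generators are closed under inversion. Thus $\tau_k(h(y))=k$ for every $h$ in the subgroup, whereas $\tau_k(\Delta_k(y))=0$.
\end{proof}

\subsection{Passing to a power of the shift}

The obstruction depends on the requirement that every step commute with $\sigma$ itself. We finish by showing that it disappears for a suitable power of $\sigma$. The argument is Kari's \cite{Kari}, with transcendence bases in place of bijections of finite sets.

Write $u[a,b)$ for the tuple $(\sigma^ju)_{a\leqslant j<b}$. If $u$ is a basis of $(U,\sigma)$, then $u[0,N)$ is a basis of $(U,\sigma^N)$, with $nN$ entries.

\begin{proposition}
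Let $u$ and $v$ be bases of $U$, and choose $r\geqslant1$ such that each of them is algebraic over the field generated by the shifts $\sigma^j$, $|j|\leqslant r$, of the other. Then $u[0,6r)$ and $v[0,6r)$ are connected as bases of $(U,\sigma^{6r})$.
\end{proposition}

\begin{proof}
In this proof, $\cl$ denotes algebraic closure inside $U$. Let $a$ and $b$ be transcendence bases of
\[
K(u[0,2r),v[r,3r))\qquad\text{and}\qquad K(v[3r,5r),u[4r,6r)),
\]
respectively. Then $a$ is algebraic over $K(\sigma^jv\mid j<3r)$, and $b$ is algebraic over $K(\sigma^jv\mid j\geqslant3r)$. So $(a,b)$ is algebraically independent.

The entries of $(a,b)$ lie in $\cl(u[0,6r))$. Every shift of $v$, and hence all of $U$, is algebraic over the field generated by $a$, $b$ and the $\sigma^ju$ with $j\notin[0,6r)$. These shifts of $u$ are algebraically independent over $\cl(u[0,6r))$. It follows that $(a,b)$ is a transcendence basis of $\cl(u[0,6r))$, and so it is a basis of $(U,\sigma^{6r})$.

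The tuple $(\sigma^{6r}a,b)$ is then also a basis of $(U,\sigma^{6r})$. Its $6rn$ entries lie in $\cl(v[3r,9r))$, so they form a transcendence basis of that field. In the sequence
\[
u[0,6r),\quad(a,b),\quad(\sigma^{6r}a,b),\quad v[3r,9r),\quad v[0,6r),
\]
the first and third passages are achieved by Steinitz exchanges. The second and fourth are achieved by applying $\sigma^{\pm6r}$ to one entry at a time.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} M.~Alberich-Carrami\~nana. \emph{Geometry of the Plane Cremona Maps}. Lecture Notes in Mathematics 1769. Springer, 2002.
\bibitem{BFK} M.~Boyle, J.~Franks, and B.~Kitchens. Automorphisms of one-sided subshifts of finite type. \emph{Ergodic Theory Dynam. Systems}, 10:421--449, 1990.
\bibitem{PCohn} P.~M. Cohn. On the structure of the $GL_2$ of a ring. \emph{Publ. Math. IH\'ES}, 30:5--53, 1966.
\bibitem{RCohn} R.~M. Cohn. \emph{Difference Algebra}. Interscience, 1965.
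\bibitem{Kari} J.~Kari. Representation of reversible cellular automata with block permutations. \emph{Math. Systems Theory}, 29:47--61, 1996.
\bibitem{KS} B.~Khesin and F.~Soloviev. The geometry of dented pentagram maps. \emph{J. Eur. Math. Soc.}, 18:147--179, 2016.
\bibitem{KSD} B.~Kolar, M.~Sch\"oberl, and J.~Diwold. Differential-geometric decomposition of flat nonlinear discrete-time systems. \emph{Automatica}, 132:109828, 2021.
\bibitem{LangAG} S.~Lang. \emph{Introduction to Algebraic Geometry}. Interscience, 1958.
\bibitem{Lang} S.~Lang. \emph{Algebra}, revised third edition. Springer, 2002.
\bibitem{Levin} A.~Levin. \emph{Difference Algebra}. Springer, 2008.
\bibitem{Nagao} H.~Nagao. On $GL(2,K[x])$. \emph{J. Inst. Polytech. Osaka City Univ. Ser. A}, 10:117--121, 1959.
\bibitem{Ritt} J.~F. Ritt. \emph{Differential Algebra}. AMS Colloquium Publications 33, 1950. Appendix, ``Questions for investigation''.
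\bibitem{Schwartz} R.~Schwartz. The pentagram map. \emph{Experiment. Math.}, 1:71--81, 1992.
\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.
\bibitem{Williams} R.~F. Williams. Classification of subshifts of finite type. \emph{Ann. of Math.}, 98:120--153, 1973. Errata, 99:380--381, 1974.
\end{thebibliography}

\end{document}
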